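# An infinitesimal Mazur–Ulam theorem and nonlinear local derivations on JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a vector field on a Banach space which preserves all distances to first order is affine and continuous. No regularity is assumed. As a consequence, every weak-2-local triple derivation on an arbitrary JB\*-triple is a triple derivation. We determine exactly the JB\*-triples on which a local condition on differences, without even homogeneity, forces a map to be a derivation up to a constant. We also show that every approximately 2-local triple derivation on a real JB\*-triple is a triple derivation.

## 1. Introduction

A *real JB\*-triple* is a closed real subtriple of a complex JB\*-triple. For a real or complex JB\*-triple $E$, write $L(a,b)x=\{a,b,x\}$. Let $\operatorname{Der}(E)$ be the real vector space of *triple derivations*, the linear maps $\delta$ with
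$$\delta\{x,y,z\}=\{\delta x,y,z\}+\{x,\delta y,z\}+\{x,y,\delta z\}.$$
A map $\Delta:E\to E$ is called

* a *local* triple derivation if it is linear and agrees at each point with some $\delta\in\operatorname{Der}(E)$;
* *weak-local* if it is linear and, for each $x\in E$ and $\varphi\in E^*$, some $\delta$ satisfies $\varphi(\Delta x)=\varphi(\delta x)$;
* *2-local* if it agrees at each pair of points with some $\delta$;
* *weak-2-local* if, for all $x,y\in E$ and $\varphi\in E^*$, some $\delta$ satisfies $\varphi(\Delta x)=\varphi(\delta x)$ and $\varphi(\Delta y)=\varphi(\delta y)$.

The last two notions assume neither linearity nor continuity.

### Previous results

Mackey [M] proved that every continuous local triple derivation on a JBW\*-triple is a triple derivation. The strongest later results known to me are these.

**Linear maps.** Burgos, Fernández-Polo and Peralta [BFP] removed the continuity assumption and passed to all complex JB\*-triples. Burgos, Cabello and Peralta [BCP] extended this to weak-local triple derivations.

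**Nonlinear maps.** Kudaybergenov, Oikhberg, Peralta and Russo [KOPR] proved that 2-local triple derivations on von Neumann algebras are triple derivations. Hamhalter, Kudaybergenov, Peralta and Russo [HKPR] proved this for the right ideals $pM$ of von Neumann algebras and for continuous JBW\*-triples. They left the JBW\*-triples of type I as an open problem.

**Real triples.** Fernández-Polo, Molino and Peralta [FMP] found a real-linear local triple derivation on $\mathbb C^2$ which is not a derivation. They proved a positive result when the bidual has no rank-one factor of complex, quaternionic or octonionic type. They also discuss additive 2-local triple derivations.

**Associative derivations.** On C\*-algebras, Cabello and Peralta [CP] treated weak-2-local \*-derivations. Recently Tian and Xu [TX] treated all weak-2-local derivations; see also [A] for the 2-local case. These theorems concern a different class of maps. For instance, $x\mapsto ix$ is a triple derivation but not an associative derivation.

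### New results

The key step is a theorem about arbitrary Banach spaces. For $x$ in a real Banach space $X$, put
$$J(x)=\{\varphi\in X^*:\|\varphi\|\le1,\ \varphi(x)=\|x\|\}.$$
Let $\Omega\subset X$ be open. Call $F:\Omega\to X$ an *infinitesimal isometry* if
$$\varphi(F(x)-F(y))=0\qquad\text{for all }x,y\in\Omega\text{ and all }\varphi\in J(x-y).$$
Equivalently, for each pair $x,y\in\Omega$,
$$\|(x+tF(x))-(y+tF(y))\|=\|x-y\|+o(t)\qquad(t\to0).$$

**Theorem A.** *Let $\Omega$ be a nonempty connected open subset of a real Banach space $X$. Every infinitesimal isometry $F:\Omega\to X$ has the form $F(x)=Tx+b$, where $T$ is a bounded linear operator and every $e^{tT}$, $t\in\mathbb R$, is an isometry.*

For continuous $F$ this can be deduced from Martin's existence theory for accretive vector fields [Mar] and Mankiewicz's theorem [Man]. The point of Theorem A is that no continuity, boundedness or measurability is assumed.

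On triples we use a condition on differences, in the spirit of Kowalski and Słodkowski [KS]:
$$\Delta(x)-\Delta(y)\in\overline{\{\delta(x-y):\delta\in\operatorname{Der}(E)\}}\qquad(x,y\in E).\tag{L}$$
The bar denotes norm closure. All four kinds of maps above satisfy (L). Indeed, a continuous real functional which annihilates the real subspace $\operatorname{Der}(E)(x-y)$ also annihilates $\Delta(x)-\Delta(y)$, so the Hahn–Banach theorem applies.

Let $Z$ be a complex JB\*-triple. By Friedman and Russo [FR], the atomic part of $Z^{**}$ is an $\ell_\infty$-sum of Cartan factors $C_\alpha$. The coordinate maps $\pi_\alpha:Z\to C_\alpha$ are triple homomorphisms with weak\*-dense range, and $\|z\|=\sup_\alpha\|\pi_\alpha z\|$. Let $\Lambda$ be the set of indices for which $C_\alpha$ is a Hilbert space of dimension at least $2$. Define the closed ideal
$$\mathfrak h(Z)=\{z\in Z:\pi_\alpha z=0\text{ for all }\alpha\notin\Lambda\}.$$

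**Theorem B.** *Let $Z$ be a complex JB\*-triple and let $\Delta:Z\to Z$ be any map satisfying* (L).

1. *We have $\Delta(x)=\Delta(0)+\delta x+Kx$, where $\delta$ is a triple derivation and $K$ is a bounded conjugate-linear map with range in $\mathfrak h(Z)$.*
2. *If $\Delta(ix)=i\Delta(x)$ for all $x$, then $\Delta$ is a triple derivation. In particular, every weak-2-local triple derivation on $Z$ is a triple derivation.*
3. *If $\mathfrak h(Z)=0$, as is the case for all C\*-algebras and JB\*-algebras, then $\Delta-\Delta(0)$ is a triple derivation. If $\mathfrak h(Z)\ne0$, then some nonzero conjugate-linear map on $Z$ satisfies* (L).

Part 2 contains Mackey's theorem and the results of [BFP], [BCP], [KOPR] and [HKPR] quoted above. It also solves the type I problem of [HKPR].

For real triples, the counterexamples disappear when two points are tested at once.

**Theorem C.** *Let $E$ be a real JB\*-triple and $\Delta:E\to E$ any map. Suppose that for all $x,y\in E$ and $\varepsilon>0$ there is $\delta\in\operatorname{Der}(E)$ with $\|\Delta x-\delta x\|<\varepsilon$ and $\|\Delta y-\delta y\|<\varepsilon$. Then $\Delta$ is a triple derivation.*

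## 2. Proof of Theorem A

We write $B_r$ for the open ball of radius $r$ about $0$. Translating or dilating the variable, adding a constant, and changing sign all preserve the class of infinitesimal isometries.

### 2.1. Tools

We use two standard properties of $J$.

**(J1)** Suppose $x_n\to x$ and $\varphi_n\in J(x_n)$. Every weak\* cluster point of $(\varphi_n)$ lies in $J(x)$. Hence, if all members of $J(x)$ take the value $a$ at a vector $w$, then $\varphi_n(w)\to a$.

**(J2)** The one-sided derivative of the norm is
$$D(x;w):=\lim_{t\downarrow0}\frac{\|x+tw\|-\|x\|}{t}=\max_{\varphi\in J(x)}\varphi(w).$$
It is upper semicontinuous in $x$, and $|D(x;w)|\le\|w\|$.

Call a bounded real-linear operator $T$ *skew* if $\varphi(Tx)=0$ for all $x$ and all $\varphi\in J(x)$. Skew operators form a real vector space. By (J2), applied to $t\mapsto\|e^{tT}x\|$, an operator $T$ is skew exactly when every $e^{tT}$ is an isometry.

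We quote two theorems.

* **Ekeland [E].** Let $g:X\to\mathbb R$ be continuous with $g(0)\le\inf g+\gamma$, and let $\varepsilon>0$. There is $x$ with $\|x\|\le\gamma/\varepsilon$ such that $g(x')\ge g(x)-\varepsilon\|x'-x\|$ for all $x'$.
* **Mankiewicz [Man].** An isometry from a connected open subset of a real normed space onto an open subset of another is the restriction of an affine map.

Finally, we average over Hilbert cubes, a standard device in differentiability theory [BL, Chapter 6]. Suppose $\sum_{k\ge1}\|a_k\|\le\eta$. Put $\zeta=\sum_k t_ka_k$, where the $t_k$ are independent and uniformly distributed on $[0,1]$. Then $\|\zeta\|\le\eta$. If $f$ is bounded by $M$ and the expectations are defined, then
$$\|\mathbb E f(x+\zeta+ha_k)-\mathbb E f(x+\zeta)\|\le2M|h|.\tag{1}$$
To see this, integrate first in $t_k$ and compare the integrals over $[0,1]$ and $[h,1+h]$.

### 2.2. Two continuity properties

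**Lemma 1.** *Let $F:\Omega\to X$ be an infinitesimal isometry. For every $c\in X$, the function $x\mapsto\|F(x)-c\|$ is lower semicontinuous. In particular, if $y_n\to y$ in $\Omega$ and $F(y_n)\to c$, then $F(y)=c$.*

*Proof.* We may assume $c=0$. Let $y_n\to y$ and put $w=F(y)$. Choose $r>0$ with $x=y+rw\in\Omega$. Every $\varphi\in J(x-y)=J(w)$ satisfies $\varphi(F(x))=\varphi(w)=\|w\|$. Take $\varphi_n\in J(x-y_n)$. By (J1),
$$\|F(y_n)\|\ge\varphi_n(F(y_n))=\varphi_n(F(x))\longrightarrow\|w\|.\qquad\square$$

**Lemma 2.** *A bounded infinitesimal isometry $F:\Omega\to X$ is continuous from the norm topology to the weak topology.*

*Proof.* Suppose not. After translations, we may assume that $0\in\Omega$, that $F(0)=0$, and that there are $y_n\to0$, a norm-one functional $\psi$ and $c>0$ such that $w_n=F(y_n)$ satisfies $\psi(w_n)\ge c$ for all $n$.

Let $\|F\|\le M$ and put $\varepsilon=c/(2M)$. Choose $\eta>0$ so small that the closed ball of radius $\eta+2\eta/\varepsilon$ about $0$ lies in $\Omega$. Pass to a subsequence with $\|y_n\|\le\eta4^{-n}$, and form $\zeta$ from $a_n=2^ny_n$. The continuous function
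$$g(x)=\mathbb E\|x+\zeta\|-\psi(x)\qquad(x\in X)$$
satisfies $g\ge-\eta$ and $g(0)\le\eta$. Ekeland's principle gives $x$ with $\|x\|\le2\eta/\varepsilon$ and
$$g(x+tw_n)-g(x)\ge-\varepsilon Mt\qquad(t>0,\ n\ge1).$$
Divide by $t$ and let $t\downarrow0$. By dominated convergence,
$$\mathbb E D(x+\zeta;w_n)\ge\psi(w_n)-\varepsilon M\ge c/2.$$
Since $y_n=2^{-n}a_n$, estimate (1) gives
$$\mathbb E D(x+\zeta-y_n;w_n)\ge c/2-2^{1-n}M.\tag{2}$$

On the other hand, fix $u\in\Omega$. By (J2), there are $\varphi_n\in J(u-y_n)$ with
$$D(u-y_n;w_n)=\varphi_n(F(y_n))=\varphi_n(F(u)).$$
Every $\varphi\in J(u)$ satisfies $\varphi(F(u))=\varphi(F(0))=0$. So $D(u-y_n;w_n)\to0$ by (J1). The point $x+\zeta$ always lies in $\Omega$. Hence the left side of (2) tends to $0$ by dominated convergence, a contradiction. $\square$

By Lemma 2 and Pettis' measurability theorem, the vector integrals below exist as Bochner integrals.

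### 2.3. Bounded infinitesimal isometries are locally affine

We first construct a flow, assuming norm continuity along a dense set of directions. The use of approximate solutions follows the usual pattern for accretive operators [Mar].

**Lemma 3.** *Let $G:B_R\to X$ be a bounded infinitesimal isometry. Suppose there is a dense set $H\subset X$ such that $\|G(x+tv)-G(x)\|\to0$ as $t\to0$, for all $x\in B_R$ and $v\in H$. Then $G$ is affine on $B_{R/8}$.*

*Proof.* Choose $M>0$ with $\|G\|\le M$, and put $\tau=R/(16M)$. For $0\le\varepsilon\le M$, an *$\varepsilon$-solution* is a continuous map $u:[0,a]\to B_R$, with $0\le a\le\tau$, such that
$$\Big\|u(t)-u(s)-\int_s^tG(u(r))\,dr\Big\|\le\varepsilon|t-s|\qquad(s,t\in[0,a]).$$
Such a map is $2M$-Lipschitz, so it stays within distance $R/8$ of $u(0)$.

*Comparison.* Let $u_1$ be an $\varepsilon_1$-solution and $u_2$ an $\varepsilon_2$-solution on the same interval. Put $\rho=\|u_1-u_2\|$. Fix an interior point $t$ and $\varphi\in J(u_1(t)-u_2(t))$. For small $h$ of either sign,
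$$\rho(t+h)-\rho(t)\ge\int_t^{t+h}\varphi\big(G(u_1(r))-G(u_2(r))\big)\,dr-(\varepsilon_1+\varepsilon_2)|h|.$$
The integrand is continuous by Lemma 2 and vanishes at $r=t$. Thus $|\rho'(t)|\le\varepsilon_1+\varepsilon_2$ wherever the derivative exists. Since $\rho$ is Lipschitz,
$$|\rho(t)-\rho(0)|\le(\varepsilon_1+\varepsilon_2)t.\tag{3}$$

*Existence.* Fix $x\in B_{R/2}$ and $0<\varepsilon\le M$. Order the $\varepsilon$-solutions starting at $x$ by extension. The union of a chain is Lipschitz, so it extends to its right endpoint, and the extension is an $\varepsilon$-solution. By Zorn's lemma there is a maximal $\varepsilon$-solution $u$, defined on some $[0,a]$.

If $a<\tau$, choose $v\in H$ with $\|v-G(u(a))\|<\varepsilon$. Then $\|v-G(u(a)+tv)\|<\varepsilon$ for small $t$, so $u(a+t)=u(a)+tv$ extends $u$. Hence $a=\tau$.

By (3), these approximate solutions converge uniformly as $\varepsilon\to0$. Apply functionals and use Lemma 2 and dominated convergence: the limit is a $0$-solution. It is unique by (3). Denote it by $t\mapsto\Phi_t(x)$. Again by (3), each $\Phi_t$ is isometric on $B_{R/2}$. Moreover $\|\Phi_t(x)-x\|\le R/16$.

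*Surjectivity onto a ball.* Let $\Psi_t$ be the corresponding maps for $-G$. Suppose $\|z-\Phi_t(0)\|<R/8$. Then $\|z\|<3R/16$, and $x=\Psi_t(z)$ satisfies $\|x\|<R/4$. Reversing time and using uniqueness gives $\Phi_t(x)=z$. Therefore $\|x\|=\|z-\Phi_t(0)\|<R/8$.

So $\Phi_t$ maps $B_{R/8}$ isometrically onto an open ball. By Mankiewicz's theorem it is affine on $B_{R/8}$. By Lemma 2, $G(x)$ is the weak limit of $(\Phi_t(x)-x)/t$ as $t\downarrow0$. Hence $G$ is affine on $B_{R/8}$. $\square$

**Lemma 4.** *A bounded infinitesimal isometry $F:B_{2R}\to X$ agrees on $B_{R/8}$ with a continuous affine map $X\to X$.*

*Proof.* A bounded affine map on a ball extends to a continuous affine map on $X$. So it suffices to show that $F$ is affine on each segment $[p,q]\subset B_{R/8}$.

Put $Y_0=\operatorname{span}\{p,q\}$. Given $Y_n$, choose a countable dense subset $D_n$ of $Y_n\cap B_{2R}$, and let $Y_{n+1}$ be the closed span of $Y_n\cup F(D_n)$. The space $Y=\overline{\bigcup_nY_n}$ is separable and weakly closed, and $\bigcup_nD_n$ is dense in $Y\cap B_{2R}$. By Lemma 2, $F(Y\cap B_{2R})\subset Y$. By Hahn–Banach, the restriction of $F$ is an infinitesimal isometry in $Y$. We may therefore assume that $X$ is separable.

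Let $(e_k)$ be dense in $B_1$. For $0<\eta<R$, form $\zeta$ from $a_k=\eta2^{-k}e_k$ and put
$$G_\eta(x)=\mathbb EF(x+\zeta)\qquad(x\in B_R).$$
Since $(x+\zeta)-(y+\zeta)=x-y$, the map $G_\eta$ is a bounded infinitesimal isometry. By (1), it satisfies the hypothesis of Lemma 3 with $H=\bigcup_k\mathbb Re_k$. So $G_\eta$ is affine on $B_{R/8}$. By Lemma 2, $G_\eta(x)\to F(x)$ weakly as $\eta\to0$. Thus $F$ is affine on $B_{R/8}$. $\square$

### 2.4. Removing the boundedness assumption

Let $F$ be as in Theorem A. Let $U$ be the open set of points of $\Omega$ near which $F$ is bounded. By Lemma 4, near each $x\in U$ the map $F$ agrees with a unique continuous affine map $A_x:X\to X$. The assignment $x\mapsto A_x$ is locally constant on $U$.

Suppose that $S=\Omega\setminus U$ is nonempty. It is closed in $\Omega$, hence a Baire space. By Lemma 1 the sets $\{x\in S:\|F(x)\|\le m\}$, $m\in\mathbb N$, are closed in $S$. One of them therefore has an interior point relative to $S$. After translating and dilating the variable, we may assume
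$$0\in S,\qquad B_1\subset\Omega,\qquad\|F\|\le m\ \text{ on }S\cap B_1.$$
In particular, every $y\in B_1$ with $\|F(y)\|>m$ belongs to $U$.

**Claim.** *For each such $y$ there is a norm-one functional $\ell$ such that every $x\in B_1$ with $\ell(x)\ge\|y\|$ lies in $U$ and satisfies $A_x=A_y$.*

To prove this, put $A=A_y$ and choose $\psi\in J(F(y))$. The set
$$P=\{x\in B_1:\psi(Ax)>m\}$$
is open and convex. Its subset $W=\{x\in P\cap U:A_x=A\}$ is open and contains $y$.

Suppose $x_n\in W$ and $x_n\to x\in P$. Then $F(x_n)=Ax_n\to Ax$, so $F(x)=Ax$ by Lemma 1. Thus $\|F(x)\|>m$, so $x\in U$, and $A_x=A$ by local constancy. Hence $W$ is also closed in $P$, and $W=P$.

Since $0\notin U$, we have $0\notin P$. So the affine function $\psi\circ A$ is not constant. Let $\ell$ be its linear part divided by the norm of that linear part. If $x\in B_1$ and $\ell(x)\ge\|y\|$, then $\ell(x)\ge\ell(y)$. Hence $\psi(Ax)\ge\psi(Ay)>m$, and $x\in P=W$. This proves the claim.

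The map $F$ is unbounded on every neighbourhood of $0$, whereas each $A_y$ is bounded on $B_1$. We can therefore choose successively $y_1,y_2,y_3\in B_{1/200}$ such that $\|F(y_j)\|>m$ and the three maps $A_{y_j}$ are distinct. Let $\ell_1,\ell_2,\ell_3$ be the functionals given by the claim.

Choose unit vectors $u_j$ with $\ell_j(u_j)>3/4$. Then choose signs $\sigma_1,\sigma_2,\sigma_3$ successively so that
$$\Big|\ell_j\Big(\sum_{k\le j}\sigma_k4^{-k}u_k\Big)\Big|\ge\tfrac34\,4^{-j}.$$
The vector $x=\sum_{k=1}^3\sigma_k4^{-k}u_k$ lies in $B_1$, and
$$|\ell_j(x)|\ge\big(\tfrac34-\tfrac13\big)4^{-j}\ge\tfrac5{768}>\tfrac1{200}\qquad(j=1,2,3).$$
Two of the numbers $\ell_j(x)$ have the same sign. Replacing $x$ by $-x$ if necessary, we get $j\ne k$ with $\ell_j(x)>\|y_j\|$ and $\ell_k(x)>\|y_k\|$. The claim gives $A_{y_j}=A_x=A_{y_k}$, a contradiction.

Hence $U=\Omega$. By connectedness $A_x$ does not depend on $x$, so $F(x)=Tx+b$ with $T$ bounded and linear. We have $\varphi(Th)=0$ for all small $h$ and all $\varphi\in J(h)$. By scaling, $T$ is skew. This proves Theorem A. $\blacksquare$

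## 3. Complex JB\*-triples

We use the following known facts.

**(F1)** Every real JB\*-triple $E$ is the fixed space of an isometric conjugation on a complex JB\*-triple $E\oplus iE$ [IKR]. Triple derivations on complex JB\*-triples are bounded [BF]. By complexification the same holds in the real case.

**(F2)** A surjective complex-linear isometry of a JB\*-triple preserves the triple product [K, Proposition 5.5]. A surjective real-linear isometry preserves cubes $\{x,x,x\}$ [IKR, Theorem 4.8].

**(F3)** A surjective real-linear isometry of a complex Cartan factor of rank at least $2$ preserves the triple product ([D]; [FMaP, Corollary 2.15]). The Cartan factors of rank $1$ are the Hilbert spaces.

**(F4)** A real-linear triple derivation on a complex JB\*-triple is complex-linear [FMP, Proposition 2.5].

**Proposition 5.** *Let $E$ be a real or complex JB\*-triple. If $\Delta:E\to E$ satisfies* (L), *then $T=\Delta-\Delta(0)$ is bounded, real-linear and skew.*

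*Proof.* Let $\delta\in\operatorname{Der}(E)$. By (F1), $g=e^{t\delta}$ is a bounded triple automorphism. Iterating the identity $\|\{x,x,x\}\|=\|x\|^3$ gives $\|gx\|^{3^n}\le\|g\|\,\|x\|^{3^n}$ for all $n$. So $g$ is contractive, and likewise $g^{-1}$. Thus $\delta$ is skew.

Consequently each $\varphi\in J(x-y)$ annihilates the closure of $\operatorname{Der}(E)(x-y)$. By (L), $\Delta$ is an infinitesimal isometry of the underlying real Banach space. Apply Theorem A. $\square$

### Proof of Theorem B

Put $T=\Delta-\Delta(0)$, which is skew by Proposition 5. Multiplication by $i$ is an isometry, so $T'x=-iT(ix)$ is also skew. Hence so are
$$\delta=\tfrac12(T+T'),\qquad K=\tfrac12(T-T').$$
Here $\delta$ is complex-linear and $K$ is conjugate-linear. By (F2), the isometries $e^{t\delta}$ are triple automorphisms. Differentiating at $t=0$ shows that $\delta$ is a triple derivation.

**Part 2.** If $\Delta(ix)=i\Delta(x)$ for all $x$, then $\Delta(0)=0$ and $T'=T$. So $\Delta=\delta$.

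Now let $\Delta$ be weak-2-local. For $\varphi\in Z^*$, apply the definition to the pair $x,ix$. The witnessing derivation is complex-linear, so $\varphi(\Delta(ix))=i\varphi(\Delta x)$. As $\varphi$ is arbitrary, $\Delta(ix)=i\Delta(x)$.

**Part 1.** It remains to show that $\pi_\alpha K=0$ for $\alpha\notin\Lambda$. We reduce to factors as in [FMP, Section 3].

The real biadjoint $K^{**}$ is conjugate-linear on $Z^{**}$, and each $e^{tK^{**}}$ is a surjective isometry. These isometries preserve cubes by (F2), so
$$K^{**}\{b,b,b\}=2\{K^{**}b,b,b\}+\{b,K^{**}b,b\}\qquad(b\in Z^{**}).$$
Every element of a closed ideal is the cube of an element of that ideal. Hence $K^{**}$ leaves every closed ideal invariant. Applying this to $C_\alpha$ and its complementary ideal gives $\pi_\alpha K=K_\alpha\pi_\alpha$, where $K_\alpha=K^{**}|_{C_\alpha}$ is skew and conjugate-linear.

If $C_\alpha$ has rank at least $2$, then $K_\alpha$ is a real-linear triple derivation by (F3). It is complex-linear by (F4), and therefore zero. If $C_\alpha=\mathbb C$, then $K_\alpha z=\lambda\bar z$ with $\operatorname{Re}(\lambda\bar z^2)=0$ for all $z$. Again $K_\alpha=0$. These cases cover all $\alpha\notin\Lambda$.

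**Part 3.** If $\mathfrak h(Z)=0$, then $K=0$ by part 1.

If $Z$ is a C\*-algebra or a JB\*-algebra, then $Z^{**}$ is unital. So each $C_\alpha$ contains an element $u$ with $L(u,u)=\mathrm{id}$ on $C_\alpha$. On a Hilbert space of dimension at least $2$, the operator $L(u,u)$ has both $\|u\|^2$ and $\|u\|^2/2$ as eigenvalues. Hence $\Lambda=\varnothing$ and $\mathfrak h(Z)=0$.

Conversely, suppose $I=\mathfrak h(Z)\ne0$. Identify $z\in I$ with the family $(\pi_\alpha z)_{\alpha\in\Lambda}$. This identification is isometric for the supremum norm. In what follows, inner products $\langle\cdot,\cdot\rangle$ and Hilbert norms $|\cdot|$ are taken coordinatewise over $\Lambda$. In these coordinates,
$$2\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x.$$

We first show that
$$\langle a,x\rangle b\in I\qquad(a,b\in I,\ x\in Z).\tag{4}$$
The odd powers of $u\in I$ are the elements $|u|^{2n}u$. For $s>0$, the function $t^s$ is a uniform limit of odd polynomials on $[0,\|u\|]$. Hence $|u|^{s-1}u\in I$, where this family is taken to be $0$ wherever $u$ vanishes.

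Put $c=|u|^{-1/2}u$. For $b\in I$ we have $\{c,\{c,b,c\},c\}=\langle b,u\rangle u$. Therefore
$$|u|^2b=2\{u,u,b\}-\{c,\{c,b,c\},c\}\in I.$$
By polarization, $\langle v,u\rangle b\in I$ for all $u,v,b\in I$. Given $a\in I$, write $a=|u|^2u$ with $u=|a|^{-2/3}a\in I$. For $x\in Z$, the element $v=\{u,x,u\}$ lies in $I$ and satisfies $\langle v,u\rangle=\langle a,x\rangle$. This proves (4).

Choose $a\in I$ and $\alpha\in\Lambda$ with $\pi_\alpha a\neq0$. Since $\pi_\alpha(Z)$ is weak\*-dense, there is $z\in Z$ such that $\pi_\alpha z$ and $\pi_\alpha a$ are linearly independent. Put $b=\{a,a,z\}\in I$. Then $\pi_\alpha b$ and $\pi_\alpha a$ are also linearly independent. By (4),
$$K_0x=\langle a,x\rangle b-\langle b,x\rangle a$$
defines a conjugate-linear map $K_0:Z\to I$, and $K_0a\ne0$.

It remains to check (L) for $K_0$. Fix $x\in Z$ and put $w=K_0x$. Then $\langle w,x\rangle=0$ and $|w|\le\kappa|x|$, where $\kappa=2\|a\|\|b\|$. For a real polynomial $p$, put
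$$v=p(2L(x,x))w=p(|x|^2)w\in I.$$
By the Jordan identity, $\delta_p=2(L(v,x)-L(x,v))$ is a triple derivation. Since $\langle v,x\rangle=0$, we have $\delta_px=|x|^2p(|x|^2)w\in I$. Hence
$$\|\delta_px-w\|\le\kappa\sup_{0\le t\le\|x\|}|t^3p(t^2)-t|.$$
The right side can be made arbitrarily small: take $\varepsilon>0$ small and let $p(s)$ approximate $1/\max(s,\varepsilon)$ uniformly on $[0,\|x\|^2]$. Thus $K_0x\in\overline{\operatorname{Der}(Z)x}$ for every $x$. Since $K_0$ is additive, it satisfies (L). $\blacksquare$

## 4. Real JB\*-triples

A skew operator on a real JB\*-triple need not be a derivation, so Theorem C needs a further argument. The following lemma is a variant of the classical principle that spectral subspaces determine a bounded one-parameter group.

**Lemma 6.** *Let $A,B$ be bounded operators on a complex Banach space $Z$ such that the groups $e^{irA}$ and $e^{irB}$, $r\in\mathbb R$, are bounded. Suppose there is $C$ with $\|p(B)z\|\le C\|p(A)z\|$ for all real polynomials $p$ and all $z\in Z$. Then $A=B$.*

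*Proof.* Boundedness of the group $e^{irA}$ implies that the polynomial calculus of $A$ extends to a continuous homomorphism $f\mapsto f(A)$ from $C^\infty(\mathbb R)$ to the bounded operators [LN, Section 1.5]. The same holds for $B$.

Real polynomials are dense in the real-valued functions of $C^\infty(\mathbb R)$. So $\|f(B)z\|\le C\|f(A)z\|$ for all real smooth $f$. Replace $z$ by $g(A)z$ and treat the real and imaginary parts of $f$ separately. This shows that $f(B)g(A)=0$ whenever $f$ and $g$ have disjoint supports.

Fix $z\in Z$ and $\psi\in Z^*$. By the Schwartz kernel theorem there is a compactly supported distribution $u$ on $\mathbb R^2$ with
$$u(f\otimes g)=\psi(f(B)g(A)z).$$
By the previous paragraph, $u$ is supported on the diagonal $\{s=t\}$. It has finite order, so $(s-t)^Nu=0$ for some $N$ [H, Theorem 2.3.3]. Hence
$$h(r)=\psi(e^{irB}e^{-irA}z)=u\big(e^{ir(s-t)}\big)$$
satisfies $h^{(N)}=0$. Being a bounded polynomial, $h$ is constant. Thus $0=h'(0)=i\psi((B-A)z)$ for all $z$ and $\psi$. $\square$

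### Proof of Theorem C

The hypothesis implies (L) and $\Delta(0)=0$. By Proposition 5, $\Delta$ is a bounded skew linear operator. Let $\mathcal G$ be the group of isometric triple automorphisms of $E$. It contains $e^{h\delta}$ for all $h\in\mathbb R$ and $\delta\in\operatorname{Der}(E)$.

*Step 1: for all $x,y\in E$ and $t\in\mathbb R$, there are $g_n\in\mathcal G$ with $g_nx\to e^{t\Delta}x$ and $g_ny\to e^{t\Delta}y$.*

Let operators act diagonally on $E\oplus_\infty E$. Let $d$ denote the distance to the orbit $\mathcal G(x,y)$. This function is $1$-Lipschitz and $\mathcal G$-invariant. Put $q(t)=e^{t\Delta}(x,y)$. For each $\delta\in\operatorname{Der}(E)$,
$$\begin{aligned}|d(q(t+h))-d(q(t))|&=|d(e^{h\Delta}q(t))-d(e^{h\delta}q(t))|\\&\le|h|\,\|(\Delta-\delta)q(t)\|+O(h^2).\end{aligned}$$
The hypothesis, applied to the pair $q(t)$, says that $\inf_\delta\|(\Delta-\delta)q(t)\|=0$. So $d\circ q$ has derivative $0$ everywhere. Since $d(q(0))=0$, it vanishes identically.

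*Step 2: each $S=e^{t\Delta}$ preserves the triple product.*

Extend $S$ complex-linearly to a bounded invertible operator on the complex JB\*-triple $Z=E\oplus iE$ of (F1). Fix $x\in E$ and put
$$A=L(x,x),\qquad B=S^{-1}L(Sx,Sx)S.$$
Both operators leave $E$ invariant. The operators $L(x,x)$ and $L(Sx,Sx)$ are hermitian on $Z$, so the groups $e^{irA}$ and $e^{irB}$ are bounded.

Let $y\in E$, and take $g_n$ from Step 1. Since $S$ and the $g_n$ are isometries of $E$, every real polynomial $p$ satisfies
$$\begin{aligned}\|p(B)y\|&=\|p(L(Sx,Sx))Sy\|=\lim_n\|p(L(g_nx,g_nx))g_ny\|\\&=\lim_n\|g_n\,p(A)y\|=\|p(A)y\|.\end{aligned}$$
The conjugation of $Z$ is isometric, so $\max(\|y_1\|,\|y_2\|)\le\|y_1+iy_2\|$ for $y_1,y_2\in E$. It follows that $\|p(B)z\|\le2\|p(A)z\|$ for all $z\in Z$. Lemma 6 gives $A=B$, that is,
$$S\{x,x,y\}=\{Sx,Sx,Sy\}\qquad(x,y\in E).\tag{5}$$

In particular, $S$ preserves cubes. The coefficient of $r$ in the cube of $x+ry$ is $2\{x,x,y\}+\{x,y,x\}$. Together with (5), this gives $S\{x,y,x\}=\{Sx,Sy,Sx\}$. Polarizing in $x$ yields $S\{x,y,z\}=\{Sx,Sy,Sz\}$.

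Finally, differentiate this identity for $S=e^{t\Delta}$ at $t=0$. We conclude that $\Delta$ is a triple derivation. $\blacksquare$

## 5. Two remarks

**Hermitian operators.** Let $X$ be any complex Banach space, and suppose $\Delta:X\to X$ agrees at each pair of points with some bounded hermitian operator. Then $i\Delta$ is a complex-homogeneous infinitesimal isometry. By Theorem A, $\Delta$ is a bounded hermitian operator.

**Completeness is necessary.** Give the smooth real functions on the circle the supremum norm and the triple product $\{f,g,h\}=fgh$. Each map $\delta_a(h)=ah'$, with $a$ smooth, is a triple derivation. The non-affine map $\Delta(f)=(f')^2$ satisfies
$$\Delta(f)-\Delta(g)=\delta_{f'+g'}(f-g),$$
so (L) holds even without the closure. The map $\Delta$ is also an infinitesimal isometry. Indeed, a norming functional of $h\ne0$ is a measure carried by the set where $|h|$ is maximal, and $h'$ vanishes there. Thus, unlike the Mazur–Ulam theorem, Theorem A fails for incomplete normed spaces.

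## References

[A] *The 2-local derivations of C\*-algebras and group algebras*, preprint, arXiv:2612.15620.

[BF] T. J. Barton, Y. Friedman, *Bounded derivations of JB\*-triples*, Quart. J. Math. Oxford 41 (1990), 255–268.

[BL] Y. Benyamini, J. Lindenstrauss, *Geometric Nonlinear Functional Analysis*, Vol. 1, AMS, 2000.

[BCP] M. J. Burgos, J. C. Cabello, A. M. Peralta, *Weak-local triple derivations on C\*-algebras and JB\*-triples*, arXiv:1604.04417.

[BFP] M. Burgos, F. J. Fernández-Polo, A. M. Peralta, *Local triple derivations on C\*-algebras and JB\*-triples*, Bull. London Math. Soc. 46 (2014); arXiv:1303.4569.

[CP] J. C. Cabello, A. M. Peralta, *Weak-2-local symmetric maps on C\*-algebras*, Linear Algebra Appl. 494 (2016), 32–43.

[D] T. Dang, *Real isometries between JB\*-triples*, Proc. Amer. Math. Soc. 114 (1992), 971–980.

[E] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

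[FMaP] F. J. Fernández-Polo, J. Martínez, A. M. Peralta, *Surjective isometries between real JB\*-triples*, Math. Proc. Cambridge Philos. Soc. 137 (2004), 709–723.

[FMP] F. J. Fernández-Polo, A. Molino, A. M. Peralta, *Local triple derivations on real C\*-algebras and JB\*-triples*, arXiv:1309.0367.

[FR] Y. Friedman, B. Russo, *The Gelfand–Naimark theorem for JB\*-triples*, Duke Math. J. 53 (1986), 139–148.

[HKPR] J. Hamhalter, K. Kudaybergenov, A. M. Peralta, B. Russo, *Boundedness of completely additive measures with application to 2-local triple derivations*, arXiv:1512.03135.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[IKR] J. M. Isidro, W. Kaup, A. Rodríguez-Palacios, *On real forms of JB\*-triples*, Manuscripta Math. 86 (1995), 311–335.

[K] W. Kaup, *A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces*, Math. Z. 183 (1983), 503–529.

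[KS] S. Kowalski, Z. Słodkowski, *A characterization of multiplicative linear functionals in Banach algebras*, Studia Math. 67 (1980), 215–223.

[KOPR] K. Kudaybergenov, T. Oikhberg, A. M. Peralta, B. Russo, *2-local triple derivations on von Neumann algebras*, Illinois J. Math. 58 (2014); arXiv:1407.3878.

[LN] K. B. Laursen, M. M. Neumann, *An Introduction to Local Spectral Theory*, Oxford University Press, 2000.

[M] M. Mackey, *Local derivations on Jordan triples*, Bull. London Math. Soc. 45 (2013); arXiv:1207.5394.

[Man] P. Mankiewicz, *On extension of isometries in normed linear spaces*, Bull. Acad. Polon. Sci. 20 (1972), 367–371.

[Mar] R. H. Martin, Jr., *A global existence theorem for autonomous differential equations in a Banach space*, Proc. Amer. Math. Soc. 26 (1970), 307–314.

[TX] Y. Tian, J. Xu, *Local and 2-local rigidity on C\*-algebras*, arXiv:2612.09527.
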